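\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbf R}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\hpi}{\hat\pi}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lHom}{\mathcal Hom}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\lra}{\longrightarrow}

\title[Fourier-Mukai transforms and irreducible fibres]{Fourier-Mukai transforms for K3 and abelian surface fibrations with irreducible fibres}
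\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeland and Maciocia showed that a fine dual $Y\to S$ of a flat K3 or abelian surface fibration $X\to S$ is non-singular and derived equivalent to $X$, provided it is equidimensional. We remove this proviso, over bases of any dimension, when the fibres of $X$ are irreducible and satisfy a bound on their log canonical thresholds. We prove that the bound holds for every fibre which is normal, is semi-log canonical, or has hypersurface singularities. If the fibres satisfy the bound and are reduced, but possibly reducible, we show that it is enough to know that no divisor of $Y$ is contracted.
\end{abstract}

\maketitle

\section{Introduction}

A fine two-dimensional moduli space of stable sheaves on a K3 or abelian surface has the same derived category as the surface itself. Bridgeland and Maciocia \cite{BM} extended this fact to families with singular members. In dimensions greater than three their theorem needs a hypothesis on the moduli space, which is usually the object one knows least about. In this paper we replace it by a hypothesis on the fibres of the given family.

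\subsection{}
Throughout, $\pi\colon X\to S$ is a flat Calabi-Yau fibration of relative dimension two. Thus $X$ and $S$ are non-singular projective varieties, the general fibre is a K3 or abelian surface, and $K_X\cdot C=0$ for all curves $C$ in the fibres. We put $m=\dim S$ and $n=\dim X=m+2$. A polarisation $\ell$ of $X$ determines a moduli scheme $\M^\ell(X/S)$ of stable sheaves on the fibres of $\pi$.

\begin{defn}
A fine dual of $\pi$ is an irreducible component $Y$ of $\M^\ell(X/S)$, with its reduced structure, such that $Y$ is projective of dimension $n$, there is a universal sheaf $\cP$ on $Y\times X$, and the natural map $\hpi\colon Y\to S$ is surjective with connected general fibre.
\end{defn}

The connectedness condition stops monodromy from permuting several Mukai vectors, and is used tacitly in \cite[Section 7]{BM}. We write $\Phi\colon\D(Y)\to\D(X)$ for the integral functor with kernel $\cP$.

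\begin{thm}[{\cite[Theorem 1.2]{BM}}]\label{bm}
Let $Y$ be a fine dual of $\pi$ such that $\hpi$ is equidimensional. Then $Y$ is non-singular, $\hpi$ is a flat Calabi-Yau fibration of the same type as $\pi$, and $\Phi$ is an equivalence.
\end{thm}

Equidimensionality is automatic for $n\leq 3$, and its presence for larger $n$ is singled out in \cite{BM} as the weak point of the theorem. Later work has treated twisted sheaves on elliptic threefolds \cite{Ca}, fibrewise criteria for equivalence \cite{GL}, and particular moduli spaces whose fibres can be analysed directly. The main examples of these are compactified Jacobians of curves with planar singularities \cite{Ar,MSY}. We shall make no assumption about which sheaves $Y$ parameterises.

\subsection{}
The fibre $X_s$ is a local complete intersection of codimension $m$ in $X$, so its log canonical threshold is at most $m$. Put
\[\delta_x(X_s)=m-\lct_x(X,X_s),\qquad \delta(X_s)=\max_{x\in X_s}\delta_x(X_s).\]
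By the description of thresholds in terms of jet schemes \cite{Mus}, these numbers depend only on the scheme $X_s$, and not on its embedding. Our main result is the following.

\begin{thm}\label{main}
Suppose that every fibre of $\pi$ is irreducible and satisfies $\delta(X_s)<1$. Then for any polarisation and any fine dual $Y$, the variety $Y$ is non-singular, $\hpi$ is a flat Calabi-Yau fibration of the same type as $\pi$, and $\Phi\colon\D(Y)\to\D(X)$ is an equivalence.
\end{thm}

There is no restriction on the dimension of $S$, and the fibres need not be reduced. For complete intersection singularities in general $\delta$ is unbounded, even when they are isolated. The Calabi-Yau condition changes this.

\begin{thm}\label{bound}
A fibre $X_s$ of $\pi$, irreducible or not, satisfies $\delta(X_s)<1$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X_s$ has only hypersurface singularities.
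\item[(b)] At all but finitely many of its singular points, $X_s$ is analytically the product of a disc and a plane curve singularity of type ADE.
\end{enumerate}
In particular this holds if $X_s$ is normal or semi-log canonical.
\end{thm}

To prove Theorem \ref{main} we restrict $\pi$ to a surface through $s$. On a fourfold the relevant Euler characteristic has a sign, and vanishes only if all the $\Ext$ groups do. Irreducibility of the fibre forces it to vanish. The difficulty is that the fourfold may be singular for every choice of surface, and then there can be infinitely many non-zero $\Ext$ groups. We show that the singularities can be taken to be simple, and that for such singularities a corrected Euler form still has the required sign.

\subsection{}
For reducible fibres we can weaken the hypothesis of Theorem \ref{bm} to a condition in codimension one. Let us say that a prime divisor of $Y$ is \emph{contracted} if its image in $S$ has codimension at least two.

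\begin{thm}\label{purity}
Let $Y$ be a fine dual of $\pi$ with no contracted divisors. Then the normalisation of $Y$ is non-singular and is a Calabi-Yau fibration over $S$. Moreover
\[\dim Y_s\leq 2+\delta(X_s)\]
whenever $X_s$ is reduced. If all fibres of $\pi$ are reduced with $\delta<2$, then $Y$ is non-singular and $\Phi$ is an equivalence. If they are reduced with $\delta<1$, then $\hpi$ is also flat.
\end{thm}

One would like to have Theorem \ref{main} for all irreducible fibres, and we have not proved this. The case left open is that of an irreducible fibre with $\delta\geq 1$ through which there is no four-dimensional slice with simple singularities. Non-reduced irreducible degenerations with $\delta\geq1$ exist (Section \ref{examples}). We know no reduced and irreducible one.

\subsection*{Plan of the paper}
Section 2 collects what we need from \cite{BM}. Theorem \ref{bound} is proved in Section 3, and the slices are constructed in Section 4. Section 5 introduces the Euler form, which is used in Section 6 to prove Theorem \ref{main}. Section 7 contains the proof of Theorem \ref{purity}, and Section 8 some examples.

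\subsection*{Conventions}
Schemes are over $\C$ and points are closed. We write $\D(V)$ for the bounded derived category of coherent sheaves on $V$, and $\Hom^i(E,F)$ for $\Hom(E,F[i])$. When these spaces have finite total dimension, $\chi(E,F)$ is the alternating sum of their dimensions. The open subset of $S$ over which $\pi$ is smooth is denoted $S_0$.


\section{Fine duals}

In this section $Y$ is a fine dual of $\pi$. The following facts come from Mukai's work \cite{Muk1,Muk2} and are explained in \cite[Section 7]{BM}.

\begin{lemma}\label{basic}
\textup{(a)} The morphism $\hpi$ is smooth over $S_0$. For $s\in S_0$ the fibre $Y_s$ is a connected surface, and $\cP$ induces an equivalence $\D(Y_s)\to\D(X_s)$.

\textup{(b)} For every $y\in Y$ the sheaf $\cP_y$ is simple, $\cP_y\otimes\omega_X\cong\cP_y$, and the Kodaira-Spencer map $T_yY\to\Ext^1_X(\cP_y,\cP_y)$ is injective. If $z\neq y$ then $\Hom_X(\cP_y,\cP_z)=0$.
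\end{lemma}

By (a), if $y\neq z$ lie over $s\in S_0$ then $\Ext^*_{X_s}(\cP_y,\cP_z)=0$. The Koszul complex of $s$ gives the same vanishing on $X\times_SS'$ for any non-singular $S'\subset S$ through $s$.

The next result is a consequence of the intersection theorem. See \cite[Corollary 5.6]{BM}, together with \cite{BI}.

\begin{prop}\label{point}
Let $W$ be an irreducible quasi-projective scheme of dimension $d$, and take $w\in W$ and $E\in\D(W)$. Suppose that $H^0(E)\cong\OO_w$, and that $\Hom^i(E,\OO_z)=0$ unless $z=w$ and $0\leq i\leq d$. Then $W$ is non-singular at $w$ and $E\cong\OO_w$.
\end{prop}

Let $\Psi$ be the left adjoint of $\Phi$.

\begin{prop}\label{local}
Let $U\subset S$ be an open subset such that the part of $Y\times_SY$ lying over $U\setminus S_0$ has dimension at most $n+1$. Then for all $y\in\hpi^{-1}(U)$, the variety $Y$ is non-singular at $y$ and the counit $\Psi\Phi\OO_y\to\OO_y$ is an isomorphism. If $U=S$ then $\Phi$ is an equivalence.
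\end{prop}

For $U=S$ this is \cite[Theorem 6.1]{BM}, whose proof uses only the injectivity of the Kodaira-Spencer map. In general one applies that proof to the restriction of the kernel of $\Psi\Phi$ to $\hpi^{-1}(U)\times\hpi^{-1}(U)$, noting that sheaves on different fibres are orthogonal.

\begin{lemma}\label{canonical}
Some positive power of $\omega_X$ is pulled back from $S$. If $X_s$ is reduced then $\omega_X$ is trivial over a neighbourhood of $s$.
\end{lemma}

\begin{proof}
There is a canonical divisor which does not meet the general fibre. By flatness each of its components maps onto a divisor of $S$. Restrict it to a general hyperplane section of the preimage of a general curve in $S$. Zariski's lemma on this fibred surface shows that the divisor has the form $\sum b_B\,\pi^*B$, with $B\subset S$ prime divisors and $b_B$ rational. If $X_s$ is reduced then so are the nearby fibres. For $B$ passing through $s$ the divisor $\pi^*B$ is then reduced, and $b_B$ is an integer.
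\end{proof}


\section{Log canonical thresholds of fibres}

In this section we prove Theorem \ref{bound}. Part (a) is immediate, since for a hypersurface $f=0$ one has $\delta_x=1-\lct_x(f)$. Plane curve singularities of type ADE have threshold greater than $1/2$, and a generically reduced fibre is reduced. So part (b) follows from the next result. Its proof uses a vanishing theorem to bound a zero-dimensional multiplier subscheme, a method used for hyperplane sections in \cite{CP}.

\begin{prop}\label{window}
Suppose that $X_s$ is reduced and that $\delta_x(X_s)<1/2$ for all but finitely many $x\in X_s$. Then $\delta(X_s)<1$.
\end{prop}

\begin{proof}
Let $\fa=\m_s\OO_X$ and $c=\lct(\fa)$, and suppose that $c\leq m-1$. Put $\alpha=c+1/2$ and let $\J$ be the multiplier ideal of $\fa^\alpha$. At any point $x$ of the support of $\OO_X/\J$ one has $\delta_x\geq1/2$, so this support is finite.

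We use Koll\'ar's torsion-freeness theorem \cite[Corollary 10.15]{Ko}. Let $f\colon W\to S$ be a surjection from a non-singular projective variety. Let $L$ be a divisor numerically equivalent to $\Delta+f^*M$, where $M$ is a $\mathbb Q$-divisor and $\Delta$ has simple normal crossings and coefficients in $[0,1)$. The theorem says that the sheaves $\R^if_*\OO(K_W+L)$ are torsion-free.

Take for $W\to X$ a log resolution of $\fa$, with $\fa\OO_W=\OO_W(-F)$. If $H$ is very ample on $S$ then $f^*H-F$ is base point free, so the theorem applies to
\[L=-\lfloor\alpha F\rfloor=\{\alpha F\}+\alpha(f^*H-F)-\alpha f^*H.\]
By the Leray spectral sequence, $\R^1\pi_*(\omega_X\otimes\J)$ is torsion-free. Since $\omega_X$ is trivial near $X_s$, it follows that $\OO_S=\pi_*\OO_X\to\pi_*(\OO_X/\J)$ is surjective. Hence
\begin{equation}\label{generate}
\m_p=\fa+\J\quad\text{in }\OO_{X,p}
\end{equation}
at every point $p$ in the support of $\OO_X/\J$.

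Let $\nu$ be a divisorial valuation computing $c$, so that its log discrepancy is $A(\nu)=c\,\nu(\fa)$. Its centre is one of these points $p$. By the definition of $\J$,
\[\nu(\J)>\alpha\,\nu(\fa)-A(\nu)=\tfrac12\nu(\fa),\]
and (\ref{generate}) gives $\nu(\m_p^2)>\nu(\fa)$.

Choose analytic coordinates $z_1,\dots,z_r,w_1,\dots,w_{n-r}$ at $p$ in which $\fa=(z_1,\dots,z_r)+\fb$, where $\fb\subset\m_p^2$ is generated by functions of $w$. The ideal $\fb$ is non-zero because $X_s$ is singular at $p$. Putting $c'=\lct_p(\fb)>0$ we have $c=r+c'$. The formal product $(z_1\cdots z_r)\cdot\fb^{c'}$ is log canonical at $p$, as one sees from a log resolution of $\fb$ in the variables $w$. Therefore
\[A(\nu)\geq\sum_i\nu(z_i)+c'\nu(\fb)>(r+c')\,\nu(\fa)=A(\nu),\]
which is a contradiction.
\end{proof}


\section{Four-dimensional slices}

A fourfold singularity is \emph{simple} if it is formally given by an equation $g(x_1,x_2,x_3)+x_4x_5=0$, where $g=0$ is a Du Val singularity. Simple singularities are isolated. In this section we show that the inequality $\delta<1$ produces slices with no other singularities.

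We need three properties of the minimal exponent $\tilde\alpha_x(f)$ of a function $f$ on a non-singular variety of dimension $d$.
\begin{enumerate}
\item[(i)] If $f$ is a general linear combination of generators of an ideal $\fa$, then $\tilde\alpha_x(f)\geq\lct(\fa)$ at every zero $x$ of $f$. This is \cite[Proposition 3.1]{CKM}, which rests on \cite[Corollary D]{MP}.
\item[(ii)] The minimal exponent is lower semicontinuous in families, and is at most $d/2$ at a singular point \cite[Theorem E]{MP}.
\item[(iii)] An isolated semi-quasihomogeneous singularity of degree one, with weights $w_i\leq1/2$, has minimal exponent $\sum w_i$. See \cite{Sa}.
\end{enumerate}
The following consequence is known to experts.

\begin{lemma}\label{ade}
A hypersurface singularity $f=0$ in five variables with $\tilde\alpha_x(f)>2$ is simple.
\end{lemma}

\begin{proof}
Suppose it is not. The classification of simple singularities \cite{AGV} leaves the following possibilities. The Hessian has corank at least three; or it has corank two and the residual cubic form vanishes; or that form is a cube and $f$ is not of type $E_6$, $E_7$ or $E_8$; or $f$ is formally equivalent to $x_1^2+x_2^2+x_3^2+x_4^2x_5^e$ with $e\in\{0,1\}$. Accordingly there are coordinates in which $f$ has order at least one for the weights $1/a_i$, where $(a_i)$ is
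\[(2,2,3,3,3),\quad(2,2,2,4,4),\quad(2,2,2,3,6)\quad\text{or}\quad(2,2,2,2,N),\]
with $N$ as large as we like. Only a finite jet is involved, so the coordinates can be taken to be algebraic. For general $\epsilon$ the function $f+\epsilon\sum x_i^{a_i}$ is semi-quasihomogeneous. By (ii) and (iii) we get $\tilde\alpha_x(f)\leq\sum1/a_i$, and so $\tilde\alpha_x(f)\leq2$.
\end{proof}

\begin{prop}\label{slice}
Suppose that $m\geq2$ and $\delta(X_s)<1$. Then $s$ lies on a non-singular locally closed surface $S'\subset S$ such that $X\times_SS'$ has at worst simple singularities.
\end{prop}

\begin{proof}
We work locally on $S$ and use induction on $m$. If $m=2$ take $S'=S$. Otherwise let $t$ be a general linear combination of local coordinates at $s$. The functions pulled back from these coordinates generate the ideal of $X_s$, so by (i) the function $f=\pi^*t$ has minimal exponent greater than $m-1$ everywhere.

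If $m\geq4$ then $m-1\geq n/2$, and by (ii) the hypersurface $f=0$ is non-singular. We replace $S$ by the hypersurface $t=0$, which does not change $\delta(X_s)$, and continue. If $m=3$ we take $S'$ to be the surface $t=0$ and apply Lemma \ref{ade}.
\end{proof}


\section{An Euler form for simple singularities}

In this section we extend the Euler form to arbitrary complexes on a fourfold with simple singularities. The correction term is the inverse Cartan matrix, as in Mumford's intersection theory on normal surfaces \cite{Mum}. The use of an Euler characteristic to force vanishing over a hypersurface is in the spirit of work of Hochster and Dao on Tor-rigidity; see \cite{Da}.

\subsection{}
Let $G\subset\operatorname{SL}_2(\C)$ be a non-trivial finite group, and put $A=\C[[u,v]]$ and $R=A^G$. Let $\cC(R)$ be the stable category of maximal Cohen-Macaulay $R$-modules. It is triangulated, and $[2]$ is isomorphic to the identity.

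We recall the McKay correspondence in the form given in \cite{Au}. Every maximal Cohen-Macaulay $R$-module is uniquely a sum of modules $M_\rho=\Hom_G(\rho,A)$, with $\rho$ an irreducible representation of $G$, and $\Hom_R(M_\rho,A)\cong A\otimes\rho$. Take the matrix of multiplication by $2-[\C^2]$ on the representation ring, and delete the row and column of the trivial representation. The result is a Cartan matrix $C$ of type ADE. All entries of $C^{-1}$ are positive.

For an object $M$ of $\cC(R)$ let $\mu(M)$ be the vector of multiplicities of the non-free modules $M_\rho$ in $M$, and put
\[\lambda(M,N)=\mu(N)^tC^{-1}\mu(M).\]
This is positive unless $M$ or $N$ is zero.

\begin{lemma}\label{cartan}
For any triangle $M_1\to M_2\to M_3\to M_1[1]$ and object $N$ of $\cC(R)$,
\[\lambda(M_1,N)-\lambda(M_2,N)+\lambda(M_3,N)\]
is the dimension of the cokernel of $\Hom(M_2,N)\to\Hom(M_1,N)$.
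\end{lemma}

\begin{proof}
We may assume that the triangle comes from a short exact sequence of maximal Cohen-Macaulay modules. This gives an exact sequence of $G$-equivariant $A$-modules
\[0\to\Hom_R(M_3,A)\to\Hom_R(M_2,A)\to\Hom_R(M_1,A)\to T\to0,\]
in which the first three terms are free and $T$ has finite length. The multiplicity of $\rho$ in $T$ is
\[q_\rho=\dim\coker\big(\Hom_R(M_2,M_\rho)\to\Hom_R(M_1,M_\rho)\big).\]
Since $\Ext^1_R(M_3,R)=0$, this number is zero for the trivial representation, and in general it can be computed in $\cC(R)$.

Take the derived tensor product of the sequence with the residue field of $A$. By the Koszul complex, $T$ contributes $(2-[\C^2])[T]$ to the representation ring. So $\mu(M_1)-\mu(M_2)+\mu(M_3)=Cq$, as required.
\end{proof}

Taking $M_2=0$ we obtain
\begin{equation}\label{hom}
\dim\Hom(M,N)=\lambda(M,N)+\lambda(M[1],N).
\end{equation}
In particular $\dim\Hom^i(M,N)$ does not depend on $i$, and is non-zero when $M$ and $N$ are.

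\subsection{}
Let $V$ be a quasi-projective fourfold whose singular set $\Sigma$ consists of simple singularities. For $p\in\Sigma$ let $\cC_p$ be the quotient of the bounded derived category of $\widehat\OO_{V,p}$ by the perfect complexes. By the theorems of Buchweitz \cite{Bu} and Kn\"orrer \cite{Kn}, $\cC_p$ is equivalent as a triangulated category to one of the categories $\cC(R)$. For $E,F\in\D(V)$ let $\lambda(E,F)$ be the sum over $p$ of the values of $\lambda$ on their images in $\cC_p$.

The high local $\Ext$ sheaves of $E$ and $F$ are supported on $\Sigma$. So by \cite{Bu} the natural map
\begin{equation}\label{tate}
\Hom^i_V(E,F)\lra\bigoplus_{p\in\Sigma}\Hom^i_{\cC_p}(E,F)
\end{equation}
is an isomorphism for $i\gg0$. By (\ref{hom}) the dimension of these spaces is eventually constant. The constant is zero precisely when there is no point at which both $E$ and $F$ fail to be perfect, that is, when $\lambda(E,F[1])=0$.

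\begin{defn}
Suppose that the intersection of the supports of $E$ and $F$ is complete. For a sufficiently large odd integer $a$, put
\[\langle E,F\rangle=\sum_{i\leq a}(-1)^i\dim\Hom^i_V(E,F)+\lambda(E,F[1]).\]
\end{defn}

This does not depend on $a$, and it equals $\chi(E,F)$ whenever the latter is defined.

\begin{lemma}\label{perfect}
The number $\langle E,F\rangle$ is additive on triangles in the variable $E$. For every $E\in\D(V)$ there are an integer $r>0$ and a perfect complex $Q$, isomorphic to $E^{\oplus r}$ on $V\setminus\Sigma$, such that
\[\chi(Q,F)=r\langle E,F\rangle\]
whenever the right-hand side is defined and the support of $F$ is not all of $V$.
\end{lemma}

\begin{proof}
Given a triangle $E_1\to E_2\to E_3\to E_1[1]$, cut off the long exact sequence of $\Hom^*(-,F)$ at the term $\Hom^a(E_1,F)$. As $a$ is odd, the alternating sum of the three truncated Euler characteristics is
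\[-\dim\coker\big(\Hom^a(E_2,F)\to\Hom^a(E_1,F)\big).\]
By (\ref{tate}) and Lemma \ref{cartan} the correction terms cancel this.

The quotient of $\D(V)$ by the perfect complexes is a dense subcategory of $\prod\cC_p$ \cite{Or}. So its Grothendieck group embeds in $\bigoplus K_0(\cC_p)$ \cite{Th}, which is finite, because $K_0(\cC(R))$ is the class group of $R$. Hence some positive multiple $r[E]$ is the class of a perfect complex. A perfect complex on an open subset extends to a perfect complex on $V$ as soon as its class in $K_0$ does \cite[Proposition 5.2.2]{TT}. This gives $Q$.

The category $\D(V\setminus\Sigma)$ is the quotient of $\D(V)$ by the objects supported on $\Sigma$. So by additivity $\chi(Q,F)-r\langle E,F\rangle$ is a linear combination of the numbers $\langle\OO_p,F\rangle$ with $p\in\Sigma$. Let $K$ be the quotient of $\OO_{V,p}$ by a system of parameters. It is resolved by a Koszul complex, and $\chi(K,F)=0$ because the support of $F$ has dimension less than four. Since $K$ is an iterated extension of copies of $\OO_p$, we get $\langle\OO_p,F\rangle=0$.
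\end{proof}

\begin{prop}\label{positive}
Suppose that $V$ is a principal divisor in a non-singular variety $W$. Let $E$ and $F$ be sheaves on $V$ whose supports meet in a complete set, and assume that
\[\Ext^i_V(E,F)=0\text{ for }i\leq1,\qquad\Ext^i_W(E,F)=0\text{ for }i\geq4.\]
Then $\langle E,F\rangle\geq0$, and equality implies that $\Ext^*_V(E,F)=0$.
\end{prop}

\begin{proof}
Write $e_i=\dim\Ext^i_V(E,F)$. If $j\colon V\to W$ is the inclusion, the triangle $E[1]\to\mathbf Lj^*j_*E\to E\to E[2]$ gives exact sequences
\[\Ext^{i-1}_W(E,F)\to\Ext^{i-2}_V(E,F)\to\Ext^i_V(E,F)\to\Ext^i_W(E,F).\]
Thus $e_2\geq e_4$, and $e_{i-2}=e_i$ for $i\geq5$. The $e_i$ are eventually constant, so they have a common value $k\leq e_2$ for $i\geq3$. Therefore
\[\langle E,F\rangle=(e_2-k)+\lambda(E,F[1]),\]
and both terms are non-negative. If the second vanishes then $k=0$, and if the first vanishes as well then $e_2=0$.
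\end{proof}


\section{FM transforms for fibrations with irreducible fibres}

In this section we prove the following result. Together with Proposition \ref{slice} it shows that $\hpi$ is equidimensional in the situation of Theorem \ref{main}, the case $m\leq1$ being clear. Theorem \ref{main} then follows from Theorem \ref{bm}.

\begin{thm}\label{fibre}
Let $Y$ be a fine dual of $\pi$ and let $X_s$ be an irreducible fibre. Suppose that $s$ lies on a non-singular locally closed surface $S'\subset S$ such that $X'=X\times_SS'$ has at worst simple singularities. Then $\dim Y_s=2$.
\end{thm}

\subsection{}
We may assume that $s\notin S_0$, and we shall freely replace $S'$ by smaller affine neighbourhoods of $s$. In particular we assume that the singular set $\Sigma$ of $X'$ lies in $X_s$. The variety $X'$ is normal, and by generic smoothness $S'$ meets $S_0$.

We can embed $X'$ as a principal divisor in a non-singular fivefold $X''$. If $\Sigma$ is empty take $X''=X'\times\mathbb A^1$. Otherwise, for each $p\in\Sigma$ the space $T_pX'$ has dimension five, so $d\pi(T_pX)+T_sS'$ is a hyperplane in $T_sS$. Take a non-singular threefold $S''\supset S'$ whose tangent space at $s$ lies in none of these hyperplanes. After shrinking, $X''=X\times_SS''$ is non-singular. In both cases adjunction shows that $\omega_{X''}$ and $\omega_X$ agree on $X_s$.

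Let $Y'\subset Y\times_SS'$ be the closure of the part lying over $S'\cap S_0$. By Lemma \ref{basic} it is an irreducible fourfold. Let $q_Y$ and $q_X$ be the projections of $Y'\times_{S'}X'$. For the rest of this section we put
\[\Phi(F)=\R q_{X,*}(\cP\otimes q_Y^*F)\in\D(X')\]
for $F\in\D(Y')$. If $Q$ is a perfect complex on $X'$, then
\[\Psi(Q)=\big(\R q_{Y,*}\R\lHom(\mathbf Lq_X^*Q,\cP)\big)^\vee\]
is a perfect complex on $Y'$, because $\cP$ is flat over $Y'$. The projection formula gives
\begin{equation}\label{adjoint}
\Hom^i_{Y'}(\Psi(Q),F)=\Hom^i_{X'}(Q,\Phi(F)).
\end{equation}

The irreducibility of $X_s$ is used only in the next lemma.

\begin{lemma}\label{zero}
Let $B\subset S'$ be an irreducible curve through $s$ which meets $S_0$, and let $Q$ be a perfect complex on $X'$ supported on $\pi^{-1}(B)$. Then $\chi(Q,F)=0$ for all $F\in\D(X')$ supported on $X_s$.
\end{lemma}

\begin{proof}
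Since $X_s$ is irreducible, the rational Grothendieck group of sheaves supported on it is spanned by $\OO_{X_s}$, by the direct images of $\OO_\Gamma$ for non-singular complete curves $\Gamma\to X_s$, and by skyscraper sheaves. The number $\chi(Q,\OO_{X_s})$ is the rank of $\R\pi_*Q^\vee$ on $S'$, which is zero. Skyscraper sheaves give zero because $Q$ has rank zero, and by Riemann-Roch a curve gives $-\deg(\det Q|_\Gamma)$.

By flatness $\pi^*B$ is a prime divisor on $X'$, and $\det Q$ is trivial away from it. So $\det Q$ is pulled back from $S'$, and has degree zero on $\Gamma$.
\end{proof}

We also need a standard form of the negativity lemma.

\begin{lemma}\label{negative}
Let $W\to S'$ be a projective surjection from an irreducible fourfold which is non-singular along $W_s\setminus\Theta$, for some finite set $\Theta$. If $D$ is a non-zero divisor supported on $W_s$, then $D\cdot\Gamma\neq0$ for some complete irreducible curve $\Gamma\subset W_s\setminus\Theta$.
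\end{lemma}

\begin{proof}
The intersection $H$ of two general very ample divisors avoids $\Theta$, is non-singular along $H_s$, and is generically finite over $S'$. The divisor $D|_H$ is non-zero, and the intersection form on the curves in $H_s$ is negative definite \cite{Mum}.
\end{proof}

\subsection{}
The main step is the following orthogonality statement.

\begin{prop}\label{orthogonal}
If $y_1$ and $y_2$ are distinct points of $Y'_s$, then
\[\Ext^*_{X'}(\cP_{y_1},\cP_{y_2})=0.\]
\end{prop}

\begin{proof}
Choose closed irreducible curves in $Y'$ through $y_1$ and $y_2$, each meeting the preimage of $S_0$, with no common point over $s$, and with distinct images $B_1$, $B_2$ in $S'$. Components of general complete intersections through the two points will do. Let $T_1$ and $T_2$ be their normalisations, which are finite over $S'$. After shrinking $S'$ we have $B_1\cap B_2=\{s\}$ and $B_i\setminus\{s\}\subset S_0$, and each point $t\in T_i$ over $s$ is the divisor of a function $u_t$.

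Put $\E_i=\Phi(\OO_{T_i})$. This is a sheaf supported on $\pi^{-1}(B_i)$, with an action of the ring $\OO(T_i)$. For $t\in T_i$ over $s$, flatness of $\cP$ gives an exact sequence
\begin{equation}\label{cut}
0\lra\E_i\stackrel{u_t}{\lra}\E_i\lra\cP_t\lra0.
\end{equation}
It is therefore enough to prove that $\Ext^*_{X'}(\E_1,\E_2)=0$.

We first check the hypotheses of Proposition \ref{positive}. Let $W$ be $X'$ or $X''$, and suppose that $\Ext^j_W(\E_1,\E_2)\neq0$. This space is finite-dimensional and killed by a power of $\m_s$. So for some $t_2\in T_2$ over $s$, the function $u_{t_2}$ acts on it with non-zero kernel and cokernel. By (\ref{cut}) the groups $\Ext^i_W(\E_1,\cP_{t_2})$ are non-zero for $i=j-1$ and $i=j$. The same argument in the first variable gives points $t_1,t_1'\in T_1$ over $s$ with
\[\Ext^{j-1}_W(\cP_{t_1},\cP_{t_2})\neq0,\qquad\Ext^{j+1}_W(\cP_{t_1'},\cP_{t_2})\neq0.\]
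The images of $t_1$ and $t_1'$ in $Y$ differ from that of $t_2$, so Lemma \ref{basic}(b) gives $j\geq2$. When $W=X''$, the same lemma and Serre duality give $j+1\leq4$.

It remains to prove that $\langle\E_1,\E_2\rangle=0$. Let $Q$ be the perfect complex attached to $\E_1$ by Lemma \ref{perfect}. It is supported on $\pi^{-1}(B_1)$, and we must show that $\chi(Q,\E_2)=0$.

Suppose that $y\in Y'$ does not lie over $s$, and that $\Ext^*_{X'}(\E_1,\cP_y)\neq0$. Then $\hpi(y)\in B_1\setminus\{s\}\subset S_0$. Localising at $\hpi(y)$ and arguing as above, we find a point $t\in T_1$ with $\Ext^*_{X'}(\cP_t,\cP_y)\neq0$. By Lemma \ref{basic}(a), $y$ is the image of $t$. So by (\ref{adjoint}) the complex $\Psi(Q)$ is supported on the union of $Y'_s$ and the image of $T_1$.

Let $\widetilde Y\to Y'$ be a projective resolution which is an isomorphism over the non-singular locus, and let $\mathcal K$ be the derived pull-back of $\Psi(Q)^\vee$. Let $D$ be the alternating sum of the codimension one cycles of the cohomology sheaves of $\mathcal K$. We have just seen that $D$ is supported on $\widetilde Y_s$. Moreover $\det\mathcal K=\OO(D)$, and the formation of $D$ commutes with pull-back to curves not contained in the support of $\mathcal K$ \cite{KnM}.

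Let $g\colon\Gamma\to\widetilde Y$ be a finite morphism from a non-singular curve, and write $\OO_\Gamma$ also for the derived direct image on $Y'$. If $\Gamma$ is complete, or if its image is not contained in the support of $\mathcal K$, then
\begin{equation}\label{degree}
\chi(Q,\Phi(\OO_\Gamma))=\chi(\Gamma,\mathbf Lg^*\mathcal K)=\deg g^*D.
\end{equation}
In the complete case this is Riemann-Roch for a complex of rank zero. By Lemma \ref{zero} the left-hand side vanishes for all complete curves in $\widetilde Y_s$. Lemma \ref{negative} now shows that $D=0$. Applying (\ref{degree}) to the lift of $T_2$ gives $\chi(Q,\E_2)=0$.
\end{proof}

\subsection{}
Let $\Theta$ be the set of points $y\in Y'_s$ for which $\cP_y$ is not perfect on $X'$. Two sheaves which fail to be perfect at the same point of $\Sigma$ have non-zero $\Ext$ groups in high degrees. So $\Theta$ is finite, by Proposition \ref{orthogonal}.

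\begin{lemma}\label{good}
Let $y\in Y'_s\setminus\Theta$. Then $Y'$ is non-singular at $y$ and coincides with $Y\times_SS'$ near $y$. For all $F\in\D(Y')$, the functor $\Phi$ induces an isomorphism $\Hom^*(\OO_y,F)\to\Hom^*(\cP_y,\Phi(F))$.
\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 6.1]{BM}. Put $E=\Psi(\cP_y)$. By (\ref{adjoint}), Proposition \ref{orthogonal} and Serre duality on the Gorenstein fourfold $X'$, the groups $\Hom^i(E,\OO_z)$ vanish unless $z=y$ and $0\leq i\leq4$.

Complete the natural map $E\to\OO_y$ to a triangle $E'\to E\to\OO_y\to E'[1]$. The sheaf $\cP_y$ is simple and the Kodaira-Spencer map is injective, so $\Hom^i(E',\OO_y)=0$ for $i\leq0$. Hence $H^i(E')=0$ for $i\geq0$, and $H^0(E)=\OO_y$. By Proposition \ref{point}, $Y'$ is non-singular at $y$ and $E\to\OO_y$ is an isomorphism. This gives the last statement.

In particular $\Ext^1_{X'}(\cP_y,\cP_y)$ has dimension four. It contains the tangent space to $Y\times_SS'$ at $y$, so this scheme equals $Y'$ near $y$.
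\end{proof}

\begin{lemma}\label{two}
The fibre $Y'_s$ has dimension two.
\end{lemma}

\begin{proof}
Otherwise it contains a prime divisor $D$ of $Y'$. By Lemmas \ref{negative} and \ref{good} there is a complete curve $\Gamma\subset Y'_s\setminus\Theta$ with
\[\chi(\OO_\Gamma,\OO_D)=-D\cdot\Gamma\neq0.\]

The functor $\Phi$ has a right adjoint $\Phi^!=\R q_{Y,*}\R\lHom(\cP,q_X^!(-))$, with values in bounded below complexes with coherent cohomology. Let $N$ be the cone of $\OO_D\to\Phi^!\Phi\OO_D$. It is supported on $Y'_s$. For $y\in Y'_s\setminus\Theta$, Lemma \ref{good} gives $\Hom^*(\OO_y,N)=0$, and then the Koszul resolution of $\OO_y$ and Nakayama's lemma show that $N_y=0$. So $N$ is supported on $\Theta$, and
\[\Hom^*(\OO_\Gamma,\OO_D)\cong\Hom^*(\Phi\OO_\Gamma,\Phi\OO_D).\]
Thus $\langle\Phi\OO_\Gamma,\Phi\OO_D\rangle\neq0$. Both objects are supported on $X_s$, so this contradicts Lemmas \ref{perfect} and \ref{zero}.
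\end{proof}

To finish the proof of Theorem \ref{fibre} we show that $Y_s=Y'_s$ as sets. Let $\bar Y$ be the normalisation of $Y$. The general fibre of $\bar Y\to S$ is connected, hence so is $\bar Y_s$. The completed local rings of $\bar Y$ are domains of dimension $n$, in which $\bar Y_s$ is cut out by $n-2$ equations. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{Gr}, the local rings of $\bar Y_s$ have connected punctured spectra. Therefore $\bar Y_s$ stays connected when a finite set is removed, and so $Y_s\setminus\Theta$ is connected.

By Lemma \ref{good}, the non-empty closed subset $Y'_s\setminus\Theta$ of $Y_s\setminus\Theta$ is also open. So $Y_s=Y'_s$, which has dimension two by Lemma \ref{two}. \qed


\section{Duals without contracted divisors}

In this section we prove Theorem \ref{purity}. Let $Y$ be a fine dual with no contracted divisors and let $\bar Y$ be its normalisation.

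\subsection{}
Let $U\subset S$ be the open set over which the fibres of $\hpi$ have dimension two. Since $Y$ is irreducible, $S\setminus U$ has codimension at least two. By hypothesis the same is true of the complement of $Y_U=\hpi^{-1}(U)$ in $Y$. Proposition \ref{local} applies to $U$.

The spaces $\Hom(\cP_y,\cP_y\otimes\omega_X)$ are one-dimensional and $Y$ is reduced, so they form a line bundle $L$ on $Y$. Evaluation gives an isomorphism $\cP\otimes L\cong\cP\otimes\omega_X$ on $Y\times X$. By Lemma \ref{canonical}, a power of $L$ is pulled back from $S$, and $L$ is trivial near $Y_s$ when $X_s$ is reduced.

Let $W\to Y$ be a birational morphism from a Gorenstein projective variety, which is an isomorphism over $Y_U$. The pull-back of $\cP$ is perfect on $W\times X$ and defines a functor $\Phi_W\colon\D(W)\to\D(X)$. Its left adjoint $\Psi_W$ has kernel $\cP^\vee\otimes\omega_X[n]$ and takes values in perfect complexes. Its right adjoint has kernel $\cP^\vee\otimes\omega_W[n]$, so is isomorphic to $\Psi_W(-)\otimes M$, where $M=\omega_W\otimes L^{-1}$. Composing the unit of one adjunction with the counit of the other gives natural maps
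\[\tau_F\colon F\lra\Psi_W\Phi_W(F)\otimes M\lra F\otimes M.\]
Let $\sigma_W\in H^0(W,M)$ be the section $\tau_{\OO_W}$. By naturality, $\tau_{\OO_y}$ is an isomorphism precisely when $\sigma_W(y)\neq0$. This holds for $y\in Y_U$, because the counit is then an isomorphism by Proposition \ref{local}, and the unit is non-zero.

First take $W$ to be a resolution of $\bar Y$. The section $\sigma_W$ identifies the canonical sheaf of $\bar Y$ with $L$ outside codimension two, hence everywhere, and its divisor of zeros is the discrepancy divisor. So $\bar Y$ has canonical singularities. It is therefore Cohen-Macaulay \cite[Theorem 5.22]{KM}, and hence Gorenstein.

Now take $W=\bar Y$. The section $\sigma_W$ has no zeros in codimension one, so it has none at all. Thus every skyscraper sheaf $\OO_y$ on $\bar Y$ is a direct summand of a perfect complex, and $\bar Y$ is non-singular. Since $\omega_{\bar Y}\cong L$, the morphism $\bar Y\to S$ is a Calabi-Yau fibration.

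\subsection{}
Suppose that $X_s$ is reduced. Over a small ball about $s$, with coordinates $t$ centred at $s$, choose nowhere vanishing holomorphic $n$-forms $\Omega$ on $X$ and $\Omega'$ on $\bar Y$. For $t\in S_0$, division by $dt_1\wedge\dots\wedge dt_m$ gives two-forms $\Omega_t$ and $\Omega'_t$ on the fibres.

The equivalence $\D(Y_t)\to\D(X_t)$ induces a Hodge isometry on even cohomology \cite{Muk2}. It is locally constant in $t$, being defined by the Mukai vector of $\cP$. So it takes $\Omega'_t$ to $h(t)\Omega_t$, for a function $h$ which is holomorphic on the part of the ball lying in $S_0$, and
\[\int_{Y_t}|\Omega'_t|^2=|h(t)|^2\int_{X_t}|\Omega_t|^2.\]
By Fubini's theorem the form $h\Omega$ is square integrable near $X_s$. It therefore extends holomorphically, and $h$ is bounded near $s$.

Applying Fubini's theorem again, $|t|^{-2c}|\Omega'|^2$ is integrable near $\bar Y_s$ whenever $|t|^{-2c}|\Omega|^2$ is integrable near $X_s$. Thus $\lct(\bar Y,\bar Y_s)\geq\lct(X,X_s)$. The threshold of a subscheme of a non-singular variety is at most its codimension, so
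\[n-\dim Y_s\geq m-\delta(X_s).\]
This is the inequality of Theorem \ref{purity}.

If all fibres are reduced with $\delta<1$, then $\hpi$ is equidimensional and Theorem \ref{bm} applies. If they are reduced with $\delta<2$, then the fibres of $\hpi$ have dimension at most three. As no divisor is contracted, $S\setminus U$ has dimension at most $m-3$. So the part of $Y\times_SY$ lying over $S\setminus S_0$ has dimension at most $m+3=n+1$, and Proposition \ref{local} applies to the whole of $S$. \qed


\section{Examples}\label{examples}

\subsection{}
Let $V$ be a non-singular Fano threefold of genus $g$ whose Picard group is generated by $h=-K_V$, with $h$ very ample. Let $X\subset V\times\PP^{g+1}$ be the universal hyperplane section. It is a projective bundle over $V$, and $X\to\PP^{g+1}$ is a flat K3 fibration whose fibres are irreducible, with hypersurface singularities.

Take an isotropic Mukai vector $v=(r,dh,e)$ with $r>0$, such that the values of the corresponding Hilbert polynomial have no common factor. On a very general fibre the stable sheaves with Mukai vector $v$ form a K3 surface \cite{Muk2}, so $v$ determines a fine dual $Y$. By Theorems \ref{main} and \ref{bound}, $Y$ is non-singular of dimension $g+3$, flat over the whole linear system, and derived equivalent to $X$.

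\subsection{}
The last two examples are local on the base. Let $q_1,q_2,q_3$ be quadrics in $x_1,\dots,x_5$ defining a non-singular curve of genus five, and consider the family
\[q_i(x_1,\dots,x_5)=t_ix_0^2,\qquad i=1,2,3,\]
in $\PP^5\times\mathbb A^3$. The total space is non-singular and the central fibre is the cone over the curve. At the vertex the projection has zero differential, so every four-dimensional slice through this fibre is singular. Blowing up the vertex shows that $\delta=1/2$. Thus singular slices cannot be avoided, even for normal fibres.

Finally, the surface $x_0^2=x_1^2=x_2^2=0$ in $\PP^5$ is irreducible and has $\delta=3/2$. It is a fibre of the universal family of complete intersections of three quadrics, whose total space is non-singular. So irreducibility alone does not imply that $\delta<1$.


\end{document}
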